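\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}[1]{\ \boxed{\;#1\;}\ }
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the classification of sesquilinear forms with the first argument on a subspace or a factor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be a subspace of a vector space $V$ over a field or skew field $\F$. Futorny and Sergeichuk reduced the classification of sesquilinear forms on $U\times V$ and $(V/U)\times V$, and of linear mappings between $V$ and $U$ or $V/U$, to that of nonsingular square matrices. Their main theorem gives a regularizing decomposition for block matrices called bangles, and its proof uses four reductions. We prove the full theorem with one reduction: bring the bangle to a staircase form and keep a single diagonal block. One induction then gives existence and uniqueness, for *congruence and for similarity, in every characteristic.
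\end{abstract}

\section{Introduction}\label{s-intro}

In this paper we give a short proof of the theorem of Futorny and Sergeichuk \cite{FS} that classifies bilinear and sesquilinear forms
\[
U\times V\to\F,\qquad (V/U)\times V\to\F,
\]
where $U$ is a subspace of $V$, up to the classification of nonsingular forms.

Over $\C$ the answer is stated in terms of the following known canonical matrices. Let $J_n(\lambda)$ be the upper triangular $n\times n$ Jordan block with eigenvalue $\lambda$. Let $\Gamma_n$ and $\Delta_n$ be the $n\times n$ matrices whose nonzero entries are
\[
(\Gamma_n)_{ab}=(-1)^{n-a}\ \text{ if }a+b\in\{n+1,n+2\},\qquad
(\Delta_n)_{ab}=\begin{cases}1&\text{if }a+b=n+1,\\ i&\text{if }a+b=n+2,\end{cases}
\]
and put $H_n(\mu):=\left[\begin{smallmatrix}0&I_n\\ J_n(\mu)&0\end{smallmatrix}\right]$.

\begin{theorem}[Horn and Sergeichuk \cite{HS1,HS3}]\label{t-hs}
Let $K$ be a nonsingular complex matrix.

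{\rm(a)} For some nonsingular $S$, the matrix $S^TKS$ is a direct sum of blocks $\Gamma_n$ and $H_n(\mu)$ with $0\ne\mu\ne(-1)^{n+1}$. The blocks are unique up to their order and replacement of any $\mu$ by $\mu^{-1}$.

{\rm(b)} For some nonsingular $S$, the matrix $\bar S^TKS$ is a direct sum of blocks $\lambda\Gamma_n$ with $|\lambda|=1$ and $H_n(\mu)$ with $|\mu|>1$. The blocks are unique up to their order. The same holds with $\Delta_n$ in place of $\Gamma_n$.
\end{theorem}

From now on, $\F$ is a field or skew field of any characteristic. Vector spaces are finite-dimensional right spaces, and the rank of a matrix is the dimension of the span of its columns. When dealing with forms, we fix an involution $\alpha\mapsto\bar\alpha$ of $\F$ and write $S^*:=\bar S^T$. Matrices $K$ and $S^*KS$ with nonsingular $S$ are \emph{*congruent}. If $\F$ is a field, the involution may be the identity, so congruence and bilinear forms are included. On $\C$ the involution is the identity or complex conjugation.

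Matrices may have no rows or no columns, and the $0\times0$ matrix is nonsingular. We write $0_{pq}$ for the zero $p\times q$ matrix and put
\[
E_q:=[\,0\ \dots\ 0\ 1\,]^T\in\F^q\quad(q\ge1),\qquad E_0:=0_{01}.
\]
The \emph{block-direct sum} of matrices divided into the same number of vertical strips is formed strip by strip:
\[
[A_1|\dots|A_t]\uplus[B_1|\dots|B_t]:=[A_1\oplus B_1|\dots|A_t\oplus B_t].
\]

Let $W$ be $U$ or $V/U$, and let $m:=\dim W$. Call a basis $e_1,\dots,e_n$ of $V$ \emph{adapted} if $U$ is spanned by $e_1,\dots,e_m$ when $W=U$, and by $e_{m+1},\dots,e_n$ when $W=V/U$. We then take $e_1,\dots,e_m$, or their cosets, as the basis of $W$. A sesquilinear form $W\times V\to\F$ (semilinear in the first argument) or a linear mapping $V\to W$ is thus given by an $m\times n$ matrix $[A|B]$ with square $A$.

\begin{theorem}[\cite{FS}]\label{t-forms}
{\rm(a)} Each sesquilinear form $W\times V\to\F$ is given in some adapted basis by a block-direct sum of one matrix $[K|0_{p0}]$, with $K$ nonsingular of size $p\ge0$, and of matrices
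\begin{equation}\label{e-two}
[J_q(0)|0_{q0}]\quad(q\ge1),\qquad [J_q(0)|E_q]\quad(q\ge0).
\end{equation}
The form determines $K$ up to {\rm*}congruence and the summands \eqref{e-two} up to their order.

{\rm(b)} If\/ $\F=\C$, then choosing $K$ as in Theorem \ref{t-hs} gives a canonical matrix of the form.
\end{theorem}

To a linear mapping $W\to V$ we assign the transpose $[A|B]$ of its matrix. If $\F$ is not commutative, we regard this transpose as a matrix over the opposite skew field $\F^{\rm op}$.

\begin{theorem}[\cite{FS,Naz}]\label{t-maps}
{\rm(a)} For each linear mapping $V\to W$ or $W\to V$, there is an adapted basis in which $[A|B]$ is a block-direct sum as in Theorem \ref{t-forms}{\rm(a)}. The mapping determines $K$ up to similarity and the summands \eqref{e-two} up to their order.

{\rm(b)} If\/ $\F=\C$, then choosing $K$ in Jordan form gives a canonical matrix of the mapping.
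\end{theorem}

For $U=V$ and bilinear forms, Theorem \ref{t-forms}(a) is Gabriel's theorem \cite{Gab}. In that case, \DH okovi\'c and Szechtman \cite{DS} gave an elementary proof of uniqueness, Szechtman \cite[Section 3]{Sze} gave a short proof of existence, and Horn and Sergeichuk \cite{HS2} proved both by an algorithm that also covers sesquilinear forms. It is pointed out in \cite{FS} that the results on similarity can be deduced from \cite[\S\,2]{Naz}.

Theorems \ref{t-forms} and \ref{t-maps} follow from the main theorem of \cite{FS}, which is Theorem \ref{t-main} below. It concerns the following objects.

\begin{definition}[\cite{FS}]\label{d-bangle}
A \emph{bangle} is an $m\times n$ matrix
\[
A=\bigl[A_1|\dots|A_{k-1}\bx{A_k}A_{k+1}|\dots|A_t\bigr]
\]
with vertical strips of widths $n_1,\dots,n_t\ge0$ and a distinguished \emph{boxed} strip $A_k$ that is square: $n_k=m$. Its \emph{shape} is $(k;n_1,\dots,n_t)$. Bangles $A$ and $B$ of the same shape are \emph{*congruent} if $B=S_{kk}^*AS$, and \emph{similar} if $B=S_{kk}^{-1}AS$, for some nonsingular upper block-triangular matrix $S=[S_{ij}]$ with diagonal blocks of sizes $n_1,\dots,n_t$.
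\end{definition}

The proof in \cite{FS} has a left-hand and a right-hand reduction for *congruence, and two more reductions for similarity. Each brings part of the bangle to a form made of zero and identity blocks, and each needs its own lemma. The reduced parts are then reassembled and sorted into summands, and a further induction gives uniqueness.

We observe that all these reductions can be replaced by one. In a staircase form of a bangle, the diagonal block in the boxed strip is itself a bangle, and it is a complete invariant among bangles of the given shape (Lemma \ref{l-main}). Thus both sides of the box are removed at once, and no other block needs to be brought to a normal form. The difference between *congruence and similarity is only the order in which the strips of the new bangle are listed.

Several ideas come from earlier work. Obtaining a smaller bangle by cutting the boxed strip along a partition of the rows is the idea of \cite{FS}. Staircase forms are standard in regularization algorithms \cite{Doo,Ser} and occur in the unitary algorithms of \cite{FS}. Following how a reduction shortens the singular summands is a method used for matrix pencils in \cite{FRS}. Passing to a diagonal block with a new flag is analogous to the inductions of B\'edard and Lusztig \cite[Section 2]{Lus} and of Pink, Wedhorn, and Ziegler \cite[Section 4]{PWZ}. We use no result of these papers. The only results that we quote are Theorem \ref{t-hs} and the Jordan form, which enter only the assertions about $\F=\C$ whose statements refer to them.

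Section \ref{s-bangles} states the main theorem. Section \ref{s-red} describes the reduction, and Section \ref{s-proofs} contains the proofs of the theorems.

\section{Bangles}\label{s-bangles}

Fix $t$ and $k$. A bangle is \emph{regular} if its boxed strip is a nonsingular matrix $K$ and its other strips have no columns. The \emph{singular summands} are the following bangles $Z_q(j)$, in which $j\in\{1,\dots,t+1\}$ and $j\ne k$.
\begin{itemize}
\item For $j\le t$ and $q\ge0$, the boxed strip of $Z_q(j)$ is $J_q(0)$, the $j$th strip is $E_q$, and the other strips are $0_{q0}$.
\item For $q\ge1$, the boxed strip of $Z_q(t+1)$ is $J_q(0)$ and all other strips are $0_{q0}$.
\end{itemize}

\begin{definition}
A \emph{regularizing decomposition} of a bangle $A$ for *congruence (similarity) is a bangle that is *congruent (similar) to $A$ and is a block-direct sum of one regular bangle, its \emph{regular part}, and of singular summands. The regular part may be $0\times0$, and the singular summands may be absent.
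\end{definition}

\begin{theorem}[{\cite[Section 2]{FS}}]\label{t-main}
{\rm(a)} Every bangle $A$ over a field or skew field has a regularizing decomposition for {\rm*}congruence and one for similarity. In each case, $A$ determines the regular part up to {\rm*}congruence or similarity, respectively, and the singular summands up to their order.

{\rm(b)} Let $\F=\C$. In a regularizing decomposition for {\rm*}congruence, replace the regular part by the block-direct sum of the regular bangles given by the blocks of its canonical form from Theorem \ref{t-hs}. The result is {\rm*}congruent to $A$, and it is unique up to the order of summands and the replacements allowed in Theorem \ref{t-hs}{\rm(a)}.

{\rm(c)} Let $\F=\C$. In a regularizing decomposition for similarity, replace the regular part by the block-direct sum of the regular bangles given by its Jordan blocks $J_q(\lambda)$, $\lambda\ne0$. The result is similar to $A$, and it is unique up to the order of summands.
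\end{theorem}

\section{Regularization for *congruence and similarity}\label{s-red}

We treat the two relations together. For a nonsingular matrix $S$, put $S^\sharp:=S^*$ in the case of *congruence and $S^\sharp:=S^{-1}$ in the case of similarity. In both cases $S^{\sharp\sharp}=S$. We write $A\sim B$, and call $A$ and $B$ \emph{equivalent}, if $B=S_{kk}^\sharp AS$ with $S$ as in Definition \ref{d-bangle}.

Permuting the columns of an unboxed strip gives an equivalent bangle. So does permuting the rows and the boxed columns in the same way. In particular, the order of block-direct summands does not affect the equivalence class.

\subsection{The reduction}

Let $Y_j(A)\subseteq\F^m$ be the span of the columns of $A_1,\dots,A_j$. Put $Y_0(A):=0$, $Y_{t+1}(A):=\F^m$, and
\[
r_j:=\dim Y_j(A)-\dim Y_{j-1}(A),\qquad j=1,\dots,t+1.
\]
If $T$ is nonsingular and $S$ is as in Definition \ref{d-bangle}, then
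\begin{equation}\label{e-flag}
Y_j(TAS)=T\,Y_j(A)\qquad\text{for all }j.
\end{equation}

Call $A$ a \emph{staircase} if each $Y_j(A)$ is spanned by the first $r_1+\dots+r_j$ standard basis vectors. This means that
\[
A=\begin{bmatrix}
D_1&*&\cdots&*\\
0&D_2&\cdots&*\\
\vdots&\vdots&\ddots&\vdots\\
0&0&\cdots&D_t\\
0&0&\cdots&0
\end{bmatrix},
\]
where the horizontal strips have heights $r_1,\dots,r_{t+1}$ and each $r_j\times n_j$ block $D_j=D_j(A)$ has rank $r_j$. Every bangle is equivalent to a staircase: choose a nonsingular $T$ that maps the spaces $Y_j(A)$ onto these coordinate subspaces, and apply \eqref{e-flag} with $S_{kk}=T^\sharp$ and $S=I\oplus S_{kk}\oplus I$.

Let $A$ be a staircase. Its block $D_k$ has $m=r_1+\dots+r_{t+1}$ columns, so we can write $D_k=[C_1|\dots|C_{t+1}]$, where $C_j$ has $r_j$ columns. The block $C_k$ is square. Define the \emph{derived bangle}
\[
A':=\begin{cases}
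\bigl[C_1|\dots\bx{C_k}\dots|C_{t+1}\bigr]&\text{for similarity,}\\[2mm]
\bigl[C_{t+1}|\dots\bx{C_k}\dots|C_1\bigr]&\text{for *congruence.}
\end{cases}
\]

Reversing the order of strips turns upper block-triangular matrices into lower ones, and so does $R\mapsto R^*$, whereas $R\mapsto R^{-1}$ keeps them upper. Moreover, $(R^\sharp)_{kk}=(R_{kk})^\sharp$ for block-triangular $R$. Hence in both cases, for staircases $A$ and $B$ of the same shape, $A'\sim B'$ means that $A$ and $B$ have the same heights $r_j$ and that
\begin{equation}\label{e-der}
D_k(B)=(R^\sharp)_{kk}\,D_k(A)\,R
\end{equation}
for some nonsingular $R$ such that $R^\sharp$ is upper block-triangular with diagonal blocks of sizes $r_1,\dots,r_{t+1}$.

\begin{lemma}\label{l-main}
If $A$ and $B$ are staircases of the same shape, then
\[
A\sim B\quad\Longleftrightarrow\quad A'\sim B'.
\]
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $B=TAS$ with $T=S_{kk}^\sharp$. By \eqref{e-flag}, $A$ and $B$ have the same heights, and $T$ preserves the coordinate subspaces $Y_j(A)=Y_j(B)$. So $T$ is upper block-triangular. Since $T$, $A$, and $S$ all have zero blocks below the diagonal, their diagonal blocks multiply:
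\[
D_k(B)=T_{kk}\,D_k(A)\,S_{kk}.
\]
This is \eqref{e-der} with $R=S_{kk}$.

$(\Leftarrow)$ Let \eqref{e-der} hold. The bangle $R^\sharp A\,(I\oplus R\oplus I)$ is equivalent to $A$. By \eqref{e-flag} it is a staircase with the same heights, and its $k$th diagonal block is $D_k(B)$. So we may assume that $D_k(A)=D_k(B)$.

Put $S_{kk}:=I$. For $j\ne k$, both $D_j(A)$ and $D_j(B)$ are surjections $\F^{n_j}\to\F^{r_j}$, so $D_j(B)=D_j(A)S_{jj}$ for some nonsingular $S_{jj}$. Now for every $j\le t$, the matrix $B_j-A_jS_{jj}$ vanishes in the horizontal strips $j,\dots,t+1$. Its columns therefore lie in $Y_{j-1}(A)$, that is,
\[
B_j=A_1S_{1j}+\dots+A_{j-1}S_{j-1,j}+A_jS_{jj}
\]
for some matrices $S_{ij}$. Thus $B=AS$, where $S$ is nonsingular and upper block-triangular with $S_{kk}=I$.
\end{proof}

\subsection{The reduction of a block-direct sum}

Among bangles whose strips are arranged as in $A'$, let $Z'_q(j)$ denote the singular summand with boxed strip $J_q(0)$ and with $E_q$ in the place of $C_j$. Here $q\ge0$, $1\le j\le t+1$, and $j\ne k$.

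\begin{lemma}\label{l-sum}
Let $\Sigma$ be a block-direct sum of a regular bangle with boxed strip $K$ and of singular summands. After a simultaneous permutation of its rows and boxed columns, $\Sigma$ is a staircase, and $\Sigma'$ is the block-direct sum of the regular bangle with the same $K$ and of one summand $Z'_{q-1}(j)$ for each summand $Z_q(j)$ of $\Sigma$ with $q\ge1$.
\end{lemma}

\begin{proof}
Put the last row of each summand $Z_q(j)$ with $q\ge1$ into the $j$th horizontal strip, and put all remaining rows into the $k$th. Keep the order of rows within each strip, and permute the boxed columns in the same way. For each $j\le t$, the columns of the $j$th vertical strip now span exactly the coordinate subspace of the $j$th horizontal strip; for $j=k$ this uses the nonsingularity of $K$. So we have a staircase.

Its block $D_k$ consists of $K$ and of the blocks $J_q(0)$ without their last rows. But $J_q(0)$ without its last row is $[\,J_{q-1}(0)\,|\,E_{q-1}\,]$. If this block comes from $Z_q(j)$, then its last column lies in $C_j$ and its other columns lie in $C_k$.
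\end{proof}

\section{Proofs of Theorems \ref{t-main}, \ref{t-forms}, and \ref{t-maps}}\label{s-proofs}

\begin{proof}[Proof of Theorem \ref{t-main}]
(a) We use induction on $m+n$, for all $t$ and $k$ at once. We may assume that $A$ is a staircase. The size of $A'$ is $r_k\times m$, and $r_k\le m\le n$.

If $r_k=n$, then $A=D_k$ is a nonsingular square matrix. So $A$ is regular, and no bangle equivalent to it has a singular summand, since each singular summand has a zero column. Thus (a) holds in this case. Otherwise $r_k+m<m+n$, and (a) holds for $A'$ by induction.

\emph{Existence.} Let $\Theta$ be a regularizing decomposition of $A'$, with nonsingular block $K$. Since $A'$ has rank $r_k$, the bangle $\Theta$ has no zero row. Hence all its singular summands have the form $Z'_q(j)$. Exactly $r_j$ of them have a given $j\ne k$, because $C_j$ has $r_j$ columns. Let $\Sigma$ be the block-direct sum of
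\begin{itemize}
\item the regular bangle with boxed strip $K$,
\item one summand $Z_{q+1}(j)$ for each summand $Z'_q(j)$ of $\Theta$, and
\item $n_j-r_j$ summands $Z_0(j)$ for each $j\le t$ with $j\ne k$.
\end{itemize}
Here $n_j\ge r_j$, since $D_j$ has rank $r_j$. The $j$th strip of $\Sigma$ has $n_j$ columns for $j\ne k$, and its boxed strip has as many columns as $\Theta$, namely $m$. So $\Sigma$ has the shape of $A$. Lemma \ref{l-sum} gives $\Sigma'\sim\Theta\sim A'$, and Lemma \ref{l-main} gives $\Sigma\sim A$.

\emph{Uniqueness.} Let $\Sigma$ be any regularizing decomposition of $A$. By Lemmas \ref{l-main} and \ref{l-sum}, $\Sigma'$ is a regularizing decomposition of $A'$. By induction, $A'$ determines the block $K$ of $\Sigma$ up to equivalence, as well as the number of summands $Z_q(j)$ of $\Sigma$ for each $q\ge1$ and each $j$. The number of summands $Z_0(j)$ is then determined too, since for $j\le t$, $j\ne k$, the total number of summands $Z_q(j)$ with $q\ge0$ is $n_j$.

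(b), (c) In a regularizing decomposition we can replace $K$ by any $R^\sharp KR$: take $S_{kk}=R\oplus I$ and $S=I\oplus S_{kk}\oplus I$. So these statements follow from (a), together with Theorem \ref{t-hs} or the existence and uniqueness of the Jordan form.
\end{proof}

The proof is also an algorithm. Bring the bangle to a staircase form, record the numbers $n_j-r_j$ for its unboxed strips, pass to the derived bangle, and repeat until the bangle is regular. This last bangle gives $K$, and the recorded numbers are the multiplicities of the singular summands. If $\F=\C$, then the matrix $T$ that produces a staircase can be chosen unitary, and then so is $T^\sharp$. Thus, as in \cite{FS}, the decomposition can be found by unitary transformations alone.

\begin{proof}[Proof of Theorems \ref{t-forms} and \ref{t-maps}]
The transition matrices between adapted bases are exactly the nonsingular matrices
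\[
R=\begin{bmatrix}S&P\\0&Q\end{bmatrix}\ \text{ if }W=U,\qquad
R=\begin{bmatrix}S&0\\P&Q\end{bmatrix}\ \text{ if }W=V/U,
\]
where $S$ is the $m\times m$ transition matrix in $W$. The matrix of a form $W\times V\to\F$ changes to $S^*[A|B]R$, and that of a mapping $V\to W$ changes to $S^{-1}[A|B]R$. These are exactly the *congruences and similarities of the bangle
\[
\bigl[\bx{A}B\,\bigr]\ \text{ if }W=U,\qquad \bigl[\,B\bx{A}\bigr]\ \text{ if }W=V/U.
\]

The matrix $M$ of a mapping $W\to V$ changes to $R^{-1}MS$. Hence $[A|B]=M^T$, regarded over $\F^{\rm op}$, changes to $S^T[A|B](R^{-1})^T$. The matrix $(R^{-1})^T$ is block-triangular of the opposite kind to $R$, and its first diagonal block is the inverse of $S^T$. So we obtain the similarities of the same two bangles, with the cases $W=U$ and $W=V/U$ interchanged.

In every case, Theorem \ref{t-main} with $t=2$ applies, and its singular summands are the matrices \eqref{e-two}.
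\end{proof}

\end{document}
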